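\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\vk}{\varkappa}
\newcommand{\R}{\mathbb R}
\newcommand{\fr}{\mathfrak}
\newcommand{\dn}{\cdot\nabla}
\renewcommand{\Re}{\mathop{\rm Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
{\LARGE\bf Group Classification of Nonlinear Diffusion-Convection\\[.5ex] Equations in Any Space Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We carry out the group classification of the nonlinear equations
$f(x)u_t=\nabla\cdot(D(u)\nabla u)+K(u)\dn u$ with any number $n\ge2$ of space variables.
For a nonconstant density $f$ there are seven cases, and exactly three exceptional families have further, time-dependent symmetries.
An equation whose invariance algebra has dimension at least $n(n+1)/2+3$ can be reduced to one with $f=1$, and this bound is sharp.
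The same method classifies the equations with $f=1$ and an arbitrary source $R(u)$, a problem that was open for $n>2$.
\end{abstract}

\section{Introduction}

Group classification singles out those members of a class of differential equations to which symmetry methods apply best.
For diffusion-convection equations it is well developed in one space dimension, and much less is known in several.
In this paper we consider the classes
\begin{gather}
f(x)u_t=\nabla\cdot(D(u)\nabla u)+K(u)\dn u,\label{main}\\
u_t=\nabla\cdot(D(u)\nabla u)+K(u)\dn u+R(u),\label{rdc}
\end{gather}
where $x\in\R^n$, $n\ge2$, the function $K$ takes values in $\R^n$, and $fD\ne0$.
Linear equations are excluded.

For $n=1$, class~\eqref{main} was classified by Popovych and Ivanova~\cite{PI}.
They also showed that an equation with at least four independent symmetries can be reduced to one with $f=1$.
Ivanova, Popovych and Sophocleous~\cite{IPS} extended the classification, again for $n=1$, to convection terms $h(x)K(u)u_x$.
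Class~\eqref{rdc} with $n=1$ was treated by Cherniha and Serov~\cite{CS}.

The multidimensional classifications known to us concern $f=1$.
Dorodnitsyn, Knyazeva and Svirshchevskii~\cite{DKS} classified~\eqref{rdc} with $K=0$ for $n=2,3$.
Classes with convection and no source were studied by Edwards and Broadbridge~\cite{EB} and by Demetriou, Ivanova and Sophocleous~\cite{DIS}, for $n\le3$.
The closest work is that of Cherniha, Serov and Prystavka~\cite{CSP}, who classified~\eqref{rdc} for $n=2$ and stated the case $n>2$ as an open problem.

We classify both classes for all $n\ge2$.
The answer for~\eqref{main} contains cases with no one-dimensional counterpart.
For example, the equation $f(x_2,\dots,x_n)u_t=\Delta u+uu_{x_1}$ has a symmetry of Galilean type whenever $\Delta f=\gamma f^2$ for a constant $\gamma$.

Section~\ref{s2} describes the method.
The results for~\eqref{main} are stated in Section~\ref{s3}, and those for $f=1$ in Section~\ref{s4}.
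The two classification theorems are proved in Section~\ref{s5}.
In Section~\ref{s6} additional equivalence transformations are used to normalize the density and to prove the sharp dimension bound.
Section~\ref{s7} gives exact solutions of the exceptional equations.

\section{Group classification method and equivalence}\label{s2}

All functions and vector fields are real analytic, and all statements are local.
Domains are connected and may be shrunk when a normal form is introduced.
An inequality such as $K\ne0$ means that the function does not vanish identically.
The maximal Lie invariance algebra of an equation is denoted by $A^{\max}$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$.

For~\eqref{main} we use the group $G$ of equivalence transformations generated by affine changes of $t$ and of $u$, similarities of $\R^n$ and multiplication of the equation by a constant.
Thus we may take $f,D>0$.
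For~\eqref{rdc} we use the group $G_1$ generated by the elements of $G$ that preserve $f=1$ and by the boosts $\tilde x=x+bt$, $\tilde K=K-b$.

As in~\cite{NP,PI}, we evaluate the classifying equations at a point $(t,x)$ to obtain ordinary differential equations for the arbitrary elements.
What keeps the number of branches independent of $n$ is the rigidity of conformal vector fields.

A field $\xi$ on $\R^n$ is conformal if its Jacobi matrix $(\p_j\xi^i)$ equals $\sigma+\Omega$, where $\sigma$ is a scalar and $\Omega$ is skew-symmetric.
Such a field satisfies the classical identities
\begin{equation}\label{conf}
\p_i\p_j\xi^l=\delta_{il}\p_j\sigma+\delta_{jl}\p_i\sigma-\delta_{ij}\p_l\sigma,\qquad
\Delta\xi=(2-n)\nabla\sigma,\qquad\Delta\sigma=0.
\end{equation}
In particular, $\xi$ is affine iff $\nabla\sigma=0$.
For $n\ge3$ the function $\sigma$ is affine, and the algebra $\fr c$ of conformal fields is $\fr{so}(n+1,1)$.
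For $n=2$ we put $z=x_1+ix_2$ and identify $\xi\in\fr c$ with the holomorphic function $\xi^1+i\xi^2$.
We need the subalgebras
\[
\fr s=\{\xi\in\fr c:(n-2)\nabla\sigma=0\},\quad
\fr e=\{\xi\in\fr c:\sigma=0\},\quad
\fr e_K=\{\xi\in\fr e:\Omega K(u)=0\mbox{ for all }u\}.
\]

\begin{lemma}\label{l1}
Let $n\ge2$, $\xi\in\fr c$, and let $w\ne0$ and $w'$ be constant vectors.

{\rm(i)} If $\Omega w=\sigma w'$, then $\xi$ is affine.

{\rm(ii)} If $\xi=h(x)w$, then $h$ is constant.
\end{lemma}

\begin{proof}
(i) Suppose that $\nabla\sigma\ne0$ at a point, and differentiate there along a nonzero vector $y\perp\nabla\sigma$.
By~\eqref{conf} we get $(w\dn\sigma)y-(y\cdot w)\nabla\sigma=0$.
So $w$ is orthogonal to $\nabla\sigma$ and to every such $y$, which contradicts $w\ne0$.

(ii) We have $w\nabla h^T+\nabla h\,w^T=2\sigma$.
Evaluating this quadratic form on a nonzero vector orthogonal to $w$ gives $\sigma=0$, and then $\nabla h=0$.
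\end{proof}

To treat exponential and power nonlinearities together, we let $(\zeta,\delta)$ stand for either $(u,0)$ or $(\ln u,1)$.
We put $S=\p_\zeta=u^\delta\p_u$, and $\vk=\mu+\delta$ when $D=e^{\mu\zeta}$.
For $\mu\ne0$ the value $\vk=0$ corresponds to $D=u^{-1}$.

\section{Results of classification}\label{s3}

After the Kirchhoff substitution $v=\int D\,du$, both~\eqref{main} and~\eqref{rdc} are of the form
\[
f\,a(v)\,v_t=\Delta v+k(v)\dn v+R,\qquad a=1/D,\quad k=K/D.
\]
We apply the invariance criterion to $Q=\tau\p_t+\xi\dn+\eta\p_v$ and use the equation to eliminate $\Delta v$.
The coefficients of $v_{tx_i}$ give $\tau=\tau(t)$.
The terms with the trace-free part of the Hessian show that the symmetric part of $(\p_j\xi^i+\xi^i_vv_{x_j})$ is a scalar matrix.
Since $n\ge2$, this means that $\xi_v=0$ and $\xi(t,\cdot)\in\fr c$.
The coefficient of $|\nabla v|^2$ gives $\eta=\alpha(t,x)v+\beta(t,x)$.
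The coefficients of $v_t$, $\nabla v$ and $1$ give the classifying equations
\begin{gather}
\xi\dn\ln f+2\sigma-\tau_t+\eta a_v/a=0,\label{d1}\\
\eta k_v+(\sigma-\Omega)k+\nabla\bigl(2\alpha+(n-2)\sigma\bigr)+fa\,\xi_t=0,\label{d2}\\
fa\,\eta_t=\Delta\eta+k\dn\eta+\eta R_v+(2\sigma-\alpha)R.\label{d3}
\end{gather}
We call a symmetry \emph{stationary} if $\xi_t=0$ and $\eta_t=0$.
Then $\tau_t$ is constant by~\eqref{d1}.

\begin{theorem}\label{t1}
Let $n\ge2$ and $\nabla f\ne0$.
Up to $G$, a nonlinear equation~\eqref{main} belongs to one of the cases of Table~1, and its stationary symmetries are exactly the operators
\[
(\lambda t+t_0)\p_t+\xi\dn+\phi S,\qquad \lambda=\xi\dn\ln f+2\sigma-\mu\phi.
\]
Here $t_0\in\R$, the function $\phi$ is given in the table, and $\xi\in\fr g$ satisfies
\begin{equation}\label{cl}
\xi\dn F+m\sigma F=\chi F
\end{equation}
for some constant $\chi$, which must be zero in Cases~4 and~7.

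These operators exhaust $A^{\max}$ unless the equation is $G$-equivalent to one from Table~2.
For those equations $A^{\max}$ is spanned by the stationary symmetries and the operators listed in Table~2.
\end{theorem}

\begin{center}\renewcommand{\arraystretch}{1.35}
Table 1: Stationary symmetries\\[1ex]\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
N&$D$&$K$&$\fr g$&$\phi$&$F$&$m$\\\hline
1&$\forall$&$\forall$, $K\ne0$&$\fr e_K$&$0$&$f$&$0$\\
2&$e^{\mu\zeta}$&$e^{(\nu+J)\zeta}c$&$\{\phi_0(\mu-\nu+J)x\}+\fr e_K$&$\phi_0$&$f$&$0$\\
3&$e^{\mu\zeta}$&$De_1$&$\fr e$&$\phi_0-\frac1{2\vk}\xi^1$&$fe^{\mu x_1/(2\vk)}$&$0$\\
4&$u^{-1}$&$De_1$&$\fr e_K$&$\phi_0-\xi\dn\ln f$&$(\Delta+\p_1)\ln f$&$0$\\
5&$\forall$&$0$&$\fr s$&$0$&$f$&$2$\\
6&$e^{\mu\zeta}$&$0$&$\fr c$&$\phi_0-\frac{n-2}{2\vk}\sigma$&$f$&$2+\frac{(n-2)\mu}{2\vk}$\\
7&$u^{-1}$&$0$&$\fr s$&$\phi_0-\xi\dn\ln f-2\sigma$&$\Delta\ln f$&$2$\\\hline
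\end{tabular}
\end{center}
{\footnotesize Here $\phi_0$ is an arbitrary constant, $\mu,\nu\in\R$, $c\in\R^n$ and $J\in\fr{so}(n)$.
In Case~2 the ratio $K/D$ is not constant. In Cases~3 and~6, $\mu\vk\ne0$.
Cases~1 and~5 comprise the pairs $(D,K)$ that cannot be reduced to another case.\par}

\begin{center}\renewcommand{\arraystretch}{1.35}
Table 2: Exceptional equations\\[1ex]\footnotesize
\begin{tabular}{|c|c|c|c|c|l|}\hline
N&$n$&$D$&$K$&$f$&Additional operators\\\hline
1&$2$&$\forall$&$e_1$&$|x|^{-1}$&$\xi\dn$ with $\xi=e^{-t/2}\sqrt z$ and $\xi=ie^{t/2}\sqrt z$\\
2&$\forall$&$1$&$ue_1+p$&$\p_1f=0$, \ $\Delta f+p\dn f=\gamma f^2$&$B\p_1-B_tf\p_u$, where $B=\int e^{\gamma t}dt$\\
3&$\forall$&$1$&$\gamma\ln u\,e_1+p$&$e^{x_2}$&$t^2\p_t+\gamma t\p_1+2t\p_2-e^{x_2}u\p_u$\\\hline
\end{tabular}
\end{center}
{\footnotesize Here $\gamma\in\R$, $p\in\R^n$ and $p\cdot e_1=0$. In Case~3, $\gamma\ne0$ and $p\cdot e_2=-1$.\par}

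\medskip
Below, Case T.N means Case N of Table T.
The fields $\xi$ occurring in Theorem~\ref{t1} form a Lie algebra $\fr h\subset\fr g$.
The next theorem solves~\eqref{cl} for $F$ and $\fr h$ simultaneously.
A \emph{relative invariant} of an algebra of vector fields is a function that each of these fields multiplies by a constant.

\begin{theorem}\label{t2}
Let $F\ne0$.

{\rm(a)} Suppose that $\fr h$ consists of affine fields, as it always does in Cases~1.1--1.4 and, for $n\ge3$, in Cases~1.5 and~1.7.
After a shift of $x$ there is an orthogonal decomposition $\R^n=E_1\oplus E_2\oplus E_3$ such that $\fr h$ is spanned by the translations along $E_1$, screw fields $\varepsilon_i+J_ix$, and the fields $Mx$ with $M$ in a subalgebra $\fr l\subset\R\oplus\fr{so}(n)$.
Here $(\varepsilon_i)$ is an orthonormal basis of $E_2$, and the $J_i\in\fr{so}(n)$ commute with each other and with $\fr l$.
All these matrices preserve the decomposition and vanish on $E_2$. Moreover,
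\[
F=e^{g\cdot x}\,\Phi\bigl(e^{-\sum_i(\varepsilon_i\cdot x)J_i}y\bigr),
\]
where $y$ is the $E_3$-component of $x$, the vector $g\in E_1\oplus E_2$ is orthogonal to the images of these matrices, and $\Phi$ is a relative invariant of $\fr l$.

{\rm(b)} In Case~1.6 with $n\ge3$, a conformal transformation~\eqref{ct} leads either to {\rm(a)} or to one of the following forms:
\begin{itemize}\itemsep0pt
\item $\fr h$ lies in the algebra $\fr{so}(n+1)$ of Killing fields of the metric $(1+|x|^2)^{-2}dx^2$, and $F=(1+|x|^2)^{-m}\Phi$ with a relative invariant $\Phi$ of $\fr h$;
\item $\fr h=\fr{so}(l+1,1)\oplus\fr l$ with $1\le l<n$ and $\fr l\subset\fr{so}(n-l)$, and $F=|y|^{-m}\Phi(y/|y|)$, where $y=(x_{l+1},\dots,x_n)$ and $\Phi$ is a relative invariant of $\fr l$;
\item $\fr h=\fr c$, $m=0$ and $F$ is constant.
\end{itemize}

{\rm(c)} In Cases~1.5 and~1.6 with $n=2$ and $\fr h\ne0$, up to~\eqref{ct} and a constant factor, $F$ is
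\[
e^{\chi x_1}\Phi(x_2),\qquad |x_2|^\gamma\ (\gamma\ne0,-2),\qquad(1\pm|x|^2)^{-2}\qquad\mbox{or}\qquad1.
\]
Respectively, $\fr h$ is $\langle\p_1\rangle$, $\langle\p_1,x\dn\rangle$, the three-dimensional Killing algebra of $F\,dx^2$, or $\fr e+\langle x\dn\rangle$.
In Case~1.7 the same holds with $\chi=0$, without the second form, and with $\fr h=\fr e$ for the last form.
\end{theorem}

The parameter $\fr l$ cannot be dispensed with, since the density may be invariant under any closed subgroup of ${\rm SO}(n)$.

\begin{theorem}\label{t3}
Let $n\ge2$ and $N=n(n+1)/2$.
If a nonlinear equation~\eqref{main} has $\dim A^{\max}\ge N+3$, then a point transformation reduces it to $u_t=\nabla\cdot(D\nabla u)$ with $D=u^\mu$ or $D=e^u$.
The equation
\begin{equation}\label{sharp}
(1+|x|^2)^{-(n+2)/2}\,u_t=\nabla\cdot(e^u\nabla u)
\end{equation}
has $\dim A^{\max}=N+2$ and cannot be reduced by a point transformation to any equation with $f=1$.
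\end{theorem}

For $n=1$ the number $N+3$ is the bound $4$ of~\cite[Theorem~4]{PI}.

\section{Group classification for $f=1$ with an arbitrary source}\label{s4}

Every equation~\eqref{rdc} admits the algebra $A_K$ spanned by $\p_t,\p_1,\dots,\p_n$ and the operators $\Omega(x+tK)\dn$, where $\Omega\in\fr{so}(n)$ and $\Omega K$ does not depend on $u$.

\begin{theorem}\label{t4}
Let $n\ge2$. The equations of Table~3 admit the listed operators.
Every nonlinear equation~\eqref{rdc} is $G_1$-equivalent to an equation from a row of Table~3 for which $A^{\max}$ is spanned by $A_K$ and the operators of that row.
\end{theorem}

\begin{center}\renewcommand{\arraystretch}{1.35}
Table 3: Case $f=1$\\[1ex]\footnotesize
\begin{tabular}{|c|c|c|c|l|}\hline
N&$D$&$K$&$R$&Additional operators\\\hline
1&$\forall$&$\forall$&$\forall$&none\\
2&$\forall$&$0$&$0$&$2t\p_t+x\dn$\\
3&$e^{\mu\zeta}$&$e^{(\nu+J)\zeta}c+\zeta d$&$\gamma u^\delta e^{(2\nu-\mu)\zeta}$&$(\mu-2\nu)t\p_t+((\mu-\nu+J)x-td)\dn+S$\\
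4&$e^{\mu\zeta}$&$Dp$&$u^\delta(\gamma_0D+\gamma)$&$T$\\
5&$e^{\mu\zeta}$&$0$&$\gamma u^\delta$&$T$, \ $\mu x\dn+2S$\\
6&$u^{-4/(n+2)}$&$0$&$\gamma u$&$T$, \ $P_\xi$ with $\xi\in\fr c$\\
7&$e^{\mu\zeta}$&$De_1$&$u^\delta(\frac1{4\vk}D+\gamma)$&$T$, \ $P_\xi$ with $\xi=Ce^{-\mu z/(4\vk)}$, $C\in\mathbb C$\\
8&$1$&$ue_1$&$\gamma$&$t\p_1-\p_u$, \ $2t\p_t+x\dn-\frac32\gamma t^2\p_1+(3\gamma t-u)\p_u$\\
9&$1$&$\zeta e_1$&$\gamma u^\delta\zeta$&$e^{\gamma t}(\p_1-\gamma S)$\\
10&$1$&$\ln u\,e_1$&$u(\frac14\ln^2u+\gamma)$&$e^{t/4-x_1/2}u\p_u$\\
11&$1$&$0$&$\gamma u\ln u$&$e^{\gamma t}u\p_u$, \ $e^{\gamma t}(\p_i-\frac12\gamma x_iu\p_u)$, $i=1,\dots,n$\\\hline
\end{tabular}
\end{center}
{\footnotesize Here $c,d,p\in\R^n$, $J\in\fr{so}(n)$ and $(\nu+J)d=0$.
In Cases~4--7, $\mu\ne0$. In Cases~9 and~11, $\gamma\ne0$. Case~7 requires $n=2$ and $\vk\ne0$.
Further, $P_\xi=\mu\xi\dn+2\sigma S$, $T=e^{-\mu\gamma t}(\p_t+\gamma S)$ for $\gamma\ne0$, and $T=\mu t\p_t-S$ for $\gamma=0$.\par}

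\medskip
With $R=0$, Theorem~\ref{t4} covers the constant densities left out of Theorem~\ref{t1}.
For $n=2$ the classification is due to~\cite{CSP}, and for $K=0$, $n\le3$ to~\cite{DKS}.
For $n\ge3$, Case~3.3 contains new types of convection, such as the helix $K=(\cos u,\sin u,u)$, while Case~3.7 disappears.

\section{Proof of Theorems~\ref{t1} and~\ref{t4}}\label{s5}

That the listed operators satisfy~\eqref{d1}--\eqref{d3} is checked by substitution.
We prove that there are no others.

\subsection{Reduction to four families}

\begin{lemma}\label{l2}
Let $D_u\ne0$ or $K_{uu}\ne0$, and let $\eta\ne0$ for some symmetry.
Then, up to equivalence, $D=e^{\mu\zeta}$ and every symmetry has $\eta\p_v=\phi(t,x)S$.
The operator $S$ is determined by $D$ and $K$ up to a constant factor.
\end{lemma}

\begin{proof}
Fix $(t,x)$ and regard $\eta$ as an affine function of $v$.
If $a_v\ne0$, it is proportional to $a/a_v$ by~\eqref{d1}.
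If $a_v=0$, differentiation of~\eqref{d2} shows that $y=k_v$ solves $\eta y_v=(\Omega-\sigma-\alpha)y$.
So does $(\Omega-\sigma-\alpha)k_v=\eta k_{vv}$.
The lengths of both solutions satisfy $\eta|y|_v=-(\sigma+\alpha)|y|$, and hence $\eta$ is proportional to $|k_v|/|k_{vv}|$.

In both cases $\eta=\phi(t,x)\eta_0(v)$ with one affine function $\eta_0$ for all symmetries.
By~\eqref{d1}, $\eta_0a_v/a$ is a constant $-\mu$.
Now $\eta_0\p_v=\eta_0a\p_u$, and $(\eta_0a)_u=(\eta_0)_v-\mu$ is constant.
After an affine change of $u$ and a rescaling of $\eta_0$ we therefore have $\eta_0\p_v=S$ and $SD=\mu D$.
\end{proof}

In this notation, with $\rho=R/(u^\delta D)$, the classifying equations become
\begin{gather}
\xi\dn\ln f+2\sigma-\tau_t=\mu\phi,\label{e1}\\
\phi k_\zeta+(\sigma-\Omega)k+\nabla\bigl(2\vk\phi+(n-2)\sigma\bigr)+fa\,\xi_t=0,\label{e2}\\
fa\,\phi_t=\Delta\phi+k\dn\phi+\phi\rho_\zeta+2\sigma\rho.\label{e3}
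\end{gather}
For symmetries with $\eta=0$ they hold for any $D$, with $\phi=0$.

We call a symmetry \emph{regular} if $\xi$ is affine in $x$ and $\phi$ is constant.
Suppose only that $\xi$ is affine and $\nabla\phi=0$.
Then $f\xi_t$ does not depend on $x$ by~\eqref{e2}.
By Lemma~\ref{l1}(ii) neither does $\xi_t$, and $\xi_t=0$ if $\nabla f\ne0$.
Hence $\sigma$ and $\Omega$ are constant.
For a regular symmetry it then follows from~\eqref{e2} and~\eqref{e1} that $\xi_t$ and $\tau_t$ are constant.

Consider four families of equations, where $p$, $q$ and $c\ne0$ are constant vectors:
\begin{center}
\begin{tabular}{ll}
I. $D_u\ne0$, $K=Dp+q$;\qquad&II. $D=1$, $K=uc+p$;\\
III. $D=1$, $K=\ln u\,c+p$;\qquad&IV. $D=1$, $K=p$.
\end{tabular}
\end{center}

\begin{lemma}\label{l3}
If an equation~\eqref{main} or~\eqref{rdc} is not equivalent to one from families I--IV, then all its symmetries are regular.
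\end{lemma}

\begin{proof}
Let $\equiv$ denote equality of vector functions of $v$ modulo combinations of $1$ and $a$.
Write $k\equiv\sum k_j(v)w_j$, where the vectors $w_j$ are independent and the functions $k_j$ are independent modulo $\langle1,a\rangle$.
The span $W$ of the $w_j$ is nonzero, because families I and IV are excluded.
For a matrix $M$ independent of $v$, the relation $Mk\equiv0$ means $MW=0$.

By~\eqref{e2}, $\phi k_\zeta+(\sigma-\Omega)k\equiv0$.
If $\phi=0$, then $(\sigma-\Omega)W=0$, so $\sigma=0$ and the symmetry is regular.
Otherwise, evaluation at a point gives $k_\zeta\equiv(J-s)k$ with constant $s\in\R$ and $J\in\fr{so}(n)$. Therefore
\[
(\sigma-\Omega)w=\phi\,(s-J)w\quad\mbox{for all }w\in W.
\]
Taking the scalar product with $w$, we get $\sigma=s\phi$ and $\Omega w=\phi Jw$.
So $\xi$ is affine: this is clear for $s=0$ and follows from Lemma~\ref{l1}(i) for $s\ne0$.
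If $(s-J)W\ne0$, the displayed relation gives $\nabla\phi=0$.
Then $\sigma$ and $\Omega$ are constant, hence so is $\phi$, and the symmetry is regular.

Suppose that $(s-J)W=0$. Then $k_\zeta\equiv0$, so $k=p+aq+\zeta c$ with $W=\langle c\rangle$, $\sigma=0$ and $\Omega c=0$.
Since families II and III are excluded, $\mu\ne0$, and $1,a,\zeta$ are independent.
The coefficient of $1$ in~\eqref{e2}, multiplied by $c$, gives $|c|^2\phi+2\vk c\dn\phi=0$.
But $c\dn\phi=0$. For $R=0$ this is the coefficient of $\zeta$ in~\eqref{e3}, and for $f=1$ it follows from~\eqref{e1}.
This contradicts $\phi\ne0$.
\end{proof}

Below $L=\Delta+p\dn$. If $\xi\in\fr s$ and $(\sigma-\Omega)p=0$, then~\eqref{conf} gives, for any function $h$,
\begin{equation}\label{com}
L(\xi\dn h)=(\xi\dn+2\sigma)Lh.
\end{equation}

\subsection{Proof of Theorem~\ref{t1}}

Here $R=0$ and $\nabla f\ne0$, so regular symmetries are stationary and family IV is linear.

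Let $k$ be nonconstant. For a regular symmetry~\eqref{e3} is trivial, \eqref{e1} amounts to~\eqref{cl}, and~\eqref{e2} reads $\phi k_\zeta+(\sigma-\Omega)k=0$.
For $\phi=0$ this means $\xi\in\fr e_K$.
A solution with $\phi=1$ exists iff $K=e^{(\nu+J)\zeta}c$, where $\nu=\mu-\sigma$ and $J=\Omega$.
This gives Cases~1.1 and~1.2.
By Lemma~\ref{l3} it remains to treat constant $k$, and to find the non-regular symmetries in the rest of families I--III.

\medskip\noindent{\bf Family I.}
Splitting~\eqref{e2} and~\eqref{e3} with respect to $1$ and $a$, we obtain
\begin{gather}
\nabla\bigl(p\cdot\xi+2\vk\phi+(n-2)\sigma\bigr)=0,\qquad L\phi=0,\label{i1}\\
f\xi_t=(\mu\phi-\sigma+\Omega)q,\qquad f\phi_t=q\dn\phi.\label{i2}
\end{gather}
By~\eqref{conf}, $L(p\cdot\xi+(n-2)\sigma)=|p|^2\sigma$. So~\eqref{i1} forces $\sigma=0$ when $p\ne0$.

Let $q=0$, that is, let $k$ be constant. All symmetries are then stationary by~\eqref{i2}.
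For $p=0$, system~\eqref{i1} says that $2\vk\phi+(n-2)\sigma$ is constant and $\Delta\phi=0$.
For $p\ne0$ we take $p=e_1$, and it says that $\xi\in\fr e$, $\xi^1+2\vk\phi$ is constant and $L\phi=0$.
\begin{itemize}\itemsep0pt
\item If $D$ is not equivalent to $e^{\mu\zeta}$, then $\phi=0$, and we get Cases~1.5 and~1.1.
\item If $\vk\ne0$, we solve for $\phi$. The equation $L\phi=0$ then holds automatically, and~\eqref{e1} becomes~\eqref{cl}. These are Cases~1.6 and~1.3.
\item If $\vk=0$, we find $\phi$ from~\eqref{e1}. By~\eqref{com}, $L\phi=0$ becomes~\eqref{cl} with $\chi=0$. These are Cases~1.7 and~1.4.
\end{itemize}
Now let $q\ne0$, and normalize $q=e_1$. There are three possibilities.

\smallskip\noindent
1. \emph{$\Omega q=0$.}
By Lemma~\ref{l1} and~\eqref{i2}, $\xi$ is affine, $\xi_t=b(t)q$, $\sigma$ is constant and $\mu\phi=\sigma+bf$.
If $b=0$, the symmetry is regular.
If $b\ne0$, then $Lf=0$, and~\eqref{e1} reads
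\[
\xi\dn f=bf^2+(\tau_t-\sigma)f.
\]
For $\vk\ne0$, system~\eqref{i1} makes $\phi$, and hence $f$, affine in $x$, so the two sides have different degrees.
For $\vk=0$ it gives $(\sigma-\Omega)p=0$. Applying $L$ and using~\eqref{com}, we get $0=L(f^2)=2|\nabla f|^2$.
Both are contradictions.

\smallskip\noindent
2. \emph{$\Omega q\ne0$ and $n\ge3$.} We show that this is impossible.
Put $V=q/f$ and fix $t$. By~\eqref{e1} and~\eqref{i2},
\[
[\xi,V]=-\tau_tV-\xi_t.
\]
For a vector field $Y$, let $\Sigma(Y)$ be the trace-free symmetric part of its Jacobi matrix, viewed as a $(1,1)$-tensor.
The operator $\Sigma$ commutes with conformal maps, and $\Sigma(\xi_t)=0$.
Hence the Lie derivative of $\Sigma(V)$ along $\xi$ is $-\tau_t\Sigma(V)$, and the flow of $\xi$ multiplies $\Sigma(V)$ by positive constants.

Put $g=\nabla(1/f)\ne0$. Then $2\Sigma(V)$ is the trace-free part of $H=qg^T+gq^T$.
The eigenvalues of $H$ are $q\cdot g\pm|q||g|$ and $n-2$ zeros, so for $n\ge3$ the second largest one is zero.
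Thus $H$ is obtained from $2\Sigma(V)$ by subtracting its second largest eigenvalue, and the flow preserves $H$ up to a factor.
Being conformal, the flow preserves the field of cones $\{y:y\cdot Hy=0\}=q^\perp\cup g^\perp$.
By continuity it preserves the hyperplanes $q^\perp$, and so the direction of $q$.
This means $\Omega q=0$.

\smallskip\noindent
3. \emph{$\Omega q\ne0$ and $n=2$.}
Here $\xi_t\ne0$. The function $\phi$ is harmonic.
For $p=0$ this is part of~\eqref{i1}.
For $p\ne0$ we have $\sigma=0$ and $2\vk\nabla\phi=\Omega p\ne0$, so $\phi$ is affine.
The first equation of~\eqref{i2} reads
\begin{equation}\label{cx}
f\xi_t=\mu\phi-\overline{\xi_z}.
\end{equation}
Its right-hand side is harmonic, so $f_{z\bar z}\xi_t+f_{\bar z}\xi_{tz}=0$.
Therefore $\xi_{tz}/\xi_t$ does not depend on $t$, and $\xi_t=b(t)X(z)$ with complex $b$ and holomorphic $X$.

Suppose first that $X$ is constant, say $X=1$. Then $f$ is harmonic and $\mu\phi_t=b_tf$.
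By~\eqref{i2}, $b_tf^2=\mu\p_1\phi$ is harmonic, which forces $b_t=0$ and $\p_1\phi=0$.
So $\phi$ is affine. Since~\eqref{cx} gives $bf_z=\mu\phi_z$, the density $f$ is affine too.
Apply $\Delta$ to~\eqref{e1}, using~\eqref{com} with $p=0$ and $\Delta\ln f=-|\nabla f|^2f^{-2}$.
This gives $\xi\dn\ln f=\sigma$, and hence $3\sigma=\mu\phi+\tau_t$.
Now~\eqref{cx} yields
\[
bf_{\bar z}=\mu\phi_{\bar z}-2\sigma_{\bar z}=\tfrac13\mu\phi_{\bar z}.
\]
Comparing absolute values with $bf_z=\mu\phi_z$, we get $\nabla f=0$, a contradiction.

So $X_z\ne0$, and $\theta=\ln X$ is a local coordinate.
Since $fX$ is harmonic, $f_{\theta\bar\theta}+f_{\bar\theta}=0$.
The imaginary part shows that $f$ depends only on $\Re\theta$.
The real part then gives $f=c_0+c_1|X|^{-2}$ with real constants $c_0$ and $c_1\ne0$.
From~\eqref{cx} we find, with a real function $h(t)$,
\[
\mu\phi=2c_0\Re(bX)+h,\qquad\xi_z=c_0bX+h-c_1\bar b/X.
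\]
Differentiating the last equality in $t$ gives
\begin{equation}\label{cx2}
bX_z=c_0b_tX+h_t-c_1\bar b_t/X.
\end{equation}
In view of~\eqref{cx2}, the equation $f\phi_t=\p_1\phi$ becomes
\[
4c_0c_1\Re(\bar b_t/X)+h_t(c_1|X|^{-2}-c_0)=0.
\]
The values of $1/X$ fill an open set, so $h_t=0$ and $c_0b_t=0$.
By~\eqref{cx2}, $b_t\ne0$. Hence $c_0=0$ and $XX_z$ is constant.
Up to $G$ we get $f=|z|^{-1}$ and may take $X=\sqrt z$. Moreover $p=0$, because $\sigma\ne0$.
Equation~\eqref{cx2} becomes $b_t=-\bar b/2$, whose solutions are the real combinations of $e^{-t/2}$ and $ie^{t/2}$.
This is Case~2.1.
Subtracting a combination of its two operators, we obtain a symmetry with $\xi_t=0$. It has $\Omega q=0$ and is regular.

\medskip\noindent{\bf Family II.}
Normalize $c=e_1$, $p\perp e_1$ and $v=u$.
The coefficient of $u$ in~\eqref{d2} gives $\alpha=-\sigma$ and $\Omega e_1=0$.
So $\xi$ is affine, and $\xi'=(\xi^2,\dots,\xi^n)$ does not depend on $x_1$.
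The rest of~\eqref{d2} is
\begin{equation}\label{bur}
\beta=-f\xi^1_t,\qquad f\xi'_t=(\Omega-\sigma)p,
\end{equation}
and~\eqref{d3} gives $\xi^1_t\,\p_1f=0$ and $f\beta_t=L\beta$.

Suppose that $\xi'_t\ne0$. Then $f$ does not depend on $x_1$.
For $n\ge3$, Lemma~\ref{l1}(ii) in $\R^{n-1}$ makes $f$ constant, which is excluded.
For $n=2$ we get $\sigma_t\ne0$ and, after a shift, $f=C/x_2$.
The coefficient of $x_1$ in $f\beta_t=L\beta$ is then $\sigma_{tt}f^2=\sigma_tLf$.
This is impossible, since only the right-hand side contains $x_2^{-3}$.

So $\xi'_t=0$. Hence $\sigma$ and $\Omega$ are constant, $\xi_t=b(t)e_1$ and $\beta=-bf$.
If $b=0$, the symmetry is regular with $S=u\p_u$.
If $b\ne0$, then $\p_1f=0$ and $b_tf^2=bLf$, and separation of variables gives Case~2.2.
Subtracting a multiple of its operator makes $b=0$.

\medskip\noindent{\bf Family III.}
Scale $u$ so that $p\perp c$. Here $S=u\p_u$, and the coefficient of $\zeta$ in~\eqref{e2} gives $\sigma=0$ and $\Omega c=0$.
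The rest of~\eqref{e2} is
\begin{equation}\label{log}
\phi c-\Omega p+2\nabla\phi+f\xi_t=0,
\end{equation}
and~\eqref{e3} gives $c\dn\phi=0$ and $f\phi_t=L\phi$.
The function $b=c\cdot\xi_t/|c|^2$ depends only on $t$, and~\eqref{log} gives $\phi=-bf$.
If $b=0$, the symmetry is regular.

Let $b\ne0$, and put $Y=\xi_t-bc$ and $d=\Omega p$.
Then~\eqref{log} reads $fY=d+2b\nabla f$.
The skew-symmetric part of the Jacobi matrix of this relation gives
\[
4bf\,\Omega_t=Yd^T-dY^T.
\]
If $\Omega_t\ne0$, then $f$ and $Y$ are both affine and nonconstant in $x$, while $fY$ is constant in $x$. This is impossible.
So $\Omega_t=0$, $Y=Y(t)$, and $Y$ and $d$ are linearly dependent.

If $d\ne0$, then $f$ is a function of $d\cdot x$.
By~\eqref{e1}, $d\cdot\xi$ is then a function of $t$ and $d\cdot x$, so $\Omega d=0$.
This gives $|d|^2=-p\cdot\Omega d=0$, a contradiction.
Hence $d=0$, and $g=\nabla\ln f=Y/(2b)$ is a nonzero constant vector orthogonal to $c$.
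The equation $f\phi_t=L\phi$ becomes $b_tf=b(|g|^2+p\cdot g)$, so $b_t=0$ and $p\cdot g=-|g|^2$.
Normalizing $g=e_2$ and $c=\gamma e_1$, we obtain Case~2.3.
Subtracting a multiple of its operator makes $b=0$. Theorem~\ref{t1} is proved.\qed

\subsection{Proof of Theorem~\ref{t4}}

Here $f=1$. For a regular symmetry, with the constant vector $b=\xi_t$, equations~\eqref{e1}--\eqref{e3} read
\[
\tau_t=2\sigma-\mu\phi,\qquad\phi(K_\zeta-\mu K)+(\sigma-\Omega)K+b=0,\qquad\phi\rho_\zeta+2\sigma\rho=0.
\]
The solutions with $\phi=0$ form $A_K$, unless $K$ is constant and $R=0$.
In that case a boost gives $K=0$, and $2t\p_t+x\dn$ is added.

If there is a solution with $\phi=1$, put $\nu=\mu-\sigma$ and $J=\Omega$. Then $K_\zeta=(\nu+J)K-b$.
The space $\R^n$ is the direct sum of the kernel and the image of $\nu+J$.
So after a boost $d=-b$ lies in the kernel, and integration gives $K$ and $R$ of Case~3.3.
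Thus the equations with only regular symmetries fall under Cases~3.1--3.3, or Case~3.5 with $\gamma=0$.
It remains to find the equations of families I--IV that have other symmetries.

\medskip\noindent{\bf Family I.}
A boost gives $q=0$, and then $\xi_t=0$ by~\eqref{e2}.
If $\phi=0$, then $2\sigma=\tau_t$ and the symmetry is regular.
So let $D=e^{\mu\zeta}$ with $\mu\ne0$. Then $\mu\phi=2\sigma-\tau_t$.
With $\omega=n-2+4\vk/\mu$, equations~\eqref{e2} and~\eqref{e3} become
\[
\nabla(p\cdot\xi+\omega\sigma)=0,\qquad
\tau_t\rho_\zeta-\tau_{tt}a=2p\dn\sigma+2\sigma(\rho_\zeta+\mu\rho).
\]
A non-regular symmetry has $\tau_{tt}\ne0$ or $\nabla\sigma\ne0$.
In the first case, differentiation in $t$ shows that $\rho_\zeta$ is a multiple of $a$.
In the second, differentiation in $x$ shows that $\rho_\zeta+\mu\rho$ is constant.
Either way $\rho=\gamma_0+\gamma a$, and for all symmetries the second equation splits into
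\[
\tau_{tt}+\mu\gamma\tau_t=0,\qquad p\dn\sigma+\mu\gamma_0\sigma=0.
\]
The equation for $\tau$ gives $\p_t$ and $T$. It remains to find $\xi$.

For $p=0$ the conditions are $\omega\nabla\sigma=0$ and $\gamma_0\sigma=0$.
Since $\omega=0$ iff $D=u^{-4/(n+2)}$, we get Cases~3.4--3.6.

For $p\ne0$ take $p=e_1$, so that $\xi^1+\omega\sigma$ is constant.
If $n\ge3$ or $\omega=0$, then $\xi^1$ is affine. So $\sigma=\p_1\xi^1$ is constant, $\xi^1$ is constant and $\xi\in\fr e_K$. This is Case~3.4.
If $n=2$ and $\omega\ne0$, then $\xi+\omega\xi_z$ is constant, so $\xi=C_0+Ce^{-z/\omega}$ and $\p_1\sigma=-\sigma/\omega$.
The values $C\ne0$ are allowed iff $\gamma_0=1/(\mu\omega)=1/(4\vk)$.
This is Case~3.7, and other values of $\gamma_0$ give Case~3.4.

\medskip\noindent{\bf Family II.}
Take $K=ue_1$. As before $\alpha=-\sigma$ and $\Omega e_1=0$.
By~\eqref{bur}, $\sigma$ and $\Omega$ are constant and $\xi_t=-\beta(t)e_1$.
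Equation~\eqref{d3} reads
\[
\beta_t=(\beta-\sigma u)R_u+3\sigma R.
\]
An affine source reduces to $R=\gamma$ or $R=\gamma u$, and integration gives Case~3.8 or Case~3.9 with $\zeta=u$.
If $R_{uu}\ne0$, then $\beta_{tt}=\beta_tR_u$ gives $\beta_t=0$.
Every $\eta$ is then a constant multiple of $R/R_u$, so all symmetries are regular with a common $S$.

\medskip\noindent{\bf Family III.}
Take $K=\ln u\,e_1$. As before $\sigma=0$ and $\Omega e_1=0$.
Equation~\eqref{log} gives $\phi+2\p_1\phi=-b$, where $b(t)=\xi^1_t$, and $2\p_j\phi=-\xi^j_t$ for $j\ge2$.
Since $\xi^j$ does not depend on $x_1$, applying $\p_j$ to the first equation gives $\p_j\phi=0$.
So $\xi_t=be_1$ and $\phi=\psi(t)e^{-x_1/2}-b$, and~\eqref{e3} splits into
\[
\psi_t=\psi\bigl(\tfrac14-\tfrac12\zeta+\rho_\zeta\bigr),\qquad b_t=b\rho_\zeta.
\]
We may shift $\zeta$, restoring $K$ by a boost.
If $\psi\ne0$ for some symmetry, we get $\rho=\zeta^2/4+\gamma$, and $b=0$ for all symmetries. This is Case~3.10.
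If $b_t\ne0$ for some symmetry, we get $\rho=\gamma\zeta$, and $\psi=0$ for all symmetries. This is Case~3.9 with $\zeta=\ln u$.
Otherwise all symmetries are regular.

\medskip\noindent{\bf Family IV.}
Take $K=0$ and $v=u$. Here $R_{uu}\ne0$.
Equations~\eqref{d1}, \eqref{d2} and the second derivative of~\eqref{d3} in $u$ give
\[
2\sigma=\tau_t,\qquad\xi_t=-2\nabla\alpha,\qquad(\eta R_{uu})_u+2\sigma R_{uu}=0.
\]
If $\alpha$ and $\beta$ are constant for all symmetries, then every $\eta$ is a multiple of $R/R_u$, and all symmetries are regular.

Otherwise some symmetry has different $\eta$ and equal $\sigma$ at two points $(t,x)$.
Indeed, we take points with the same $t$ if $\nabla\alpha\ne0$, while $\sigma$ is constant if $\nabla\alpha=0$.
Subtracting the last equation at these points shows that $1/R_{uu}$ is affine.
If $R_{uu}$ were constant, then $\alpha=-2\sigma$ would be independent of $x$, hence constant, and the coefficient of $u$ in~\eqref{d3} would make $\beta$ constant.
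So $R=\gamma u\ln u+\gamma_0$ up to $G_1$, and $\beta=\sigma=0$.
Now~\eqref{d3} gives $\gamma_0=0$ and $\alpha_t=\Delta\alpha+\gamma\alpha$.
The Hessian of $\alpha$ equals the skew-symmetric matrix $-\Omega_t/2$, so it vanishes.
This is Case~3.11. Theorem~\ref{t4} is proved.\qed

\section{Additional equivalence transformations}\label{s6}

Let $x\mapsto\tilde x$ be conformal, with $|d\tilde x|=\Lambda|dx|$.
The classical identity $\Delta(\Lambda^{(n-2)/2}h)=\Lambda^{(n+2)/2}\tilde\Delta h$ shows that Case~1.6 is preserved by
\begin{equation}\label{ct}
\tilde t=t,\qquad\tilde x=\tilde x(x),\qquad\tilde\zeta=\zeta-\frac{n-2}{2\vk}\ln\Lambda,\qquad\tilde f=\Lambda^{-m}f.
\end{equation}
For $n=2$ we read the third formula as $\tilde u=u$.
The transformation then applies to Cases~1.5 and~1.7 as well, and $\tilde F=\Lambda^{-2}F$.
In Cases~1.4 and~1.7 with $F=0$, the substitution $\tilde u=fu$ gives $\tilde f=1$.

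\begin{proof}[Proof of Theorem~\ref{t2}]
The map $\xi\mapsto\xi\dn+m\sigma$ is a representation of $\fr c$.
Hence $\chi$ is a linear form on $\fr h$ that vanishes on commutators.
The remaining arguments are standard in the theory of transformation groups.

(a) Let $E_1$ be the space of translations in $\fr h$, and let $\fr m\subset\R\oplus\fr{so}(n)$ be the algebra of linear parts of the fields $Mx+x_0\in\fr h$.
It is reductive and preserves $E_1$ and $E_1^\perp$.
Let $E_0$ be its common kernel in $E_1^\perp$.
The map $M\mapsto x_0\bmod E_1$ is a cocycle with values in $E_1^\perp$.
The first cohomology of a reductive algebra in a finite-dimensional semisimple module without invariants vanishes~\cite{HS}.
So after a shift of $x$ the cocycle takes values in $E_0$, and therefore vanishes on $[\fr m,\fr m]$.

Let $E_2$ be its image and $\fr l$ its kernel, and choose $J_i$ in the centre of $\fr m$ with image $\varepsilon_i$.
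The $J_i$ are skew-symmetric because they annihilate $E_2$.
Integrating~\eqref{cl} along the translations and the commuting screw fields gives the formula for $F$, with $g$ determined by $\chi$.
The conditions on $g$ and $\Phi$ follow from $\chi([\fr h,\fr h])=0$ and from~\eqref{cl} for $\fr l$.

(b) Let $\fr h$ act on the Minkowski space $\R^{n+1,1}$.
If it preserves a null line, it is conjugate to an algebra of affine fields.
Otherwise all invariant subspaces are nondegenerate, and there is an irreducible one, $U$, containing a timelike vector.
If $\dim U=1$, we obtain the first form.
The value $\dim U=2$ is impossible, since the null lines of $U$ would be invariant.

Let $\dim U=l+2\ge3$.
By a theorem of Di Scala and Olmos~\cite{DO}, no proper subalgebra of $\fr{so}(l+1,1)$ acts irreducibly on $\R^{l+1,1}$.
So $\fr h$ projects onto $\fr{so}(U)$.
This algebra is simple and noncompact, so $\fr h$ does not embed in $\fr{so}(U^\perp)$.
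The elements of $\fr h$ vanishing on $U^\perp$ thus form a nonzero ideal of $\fr{so}(U)$, and $\fr h=\fr{so}(U)\oplus\fr l$.
After conjugation, $\fr{so}(U)$ contains $\p_1,\dots,\p_l$ and $x\dn$, and $\chi$ vanishes on it.
This gives the second form for $l<n$ and the third for $l=n$.

(c) Here~\eqref{cl} says that $\xi$ is a homothetic field of the metric $|F|dx^2$, and a Killing field if $\chi=0$.
Constant curvature gives the last two forms.
Otherwise the Killing algebra has dimension at most one, and it is an ideal of codimension at most one in $\fr h$.
If $\dim\fr h=1$, a holomorphic change of $z$ turns the generator into $\p_1$.
If $\dim\fr h=2$, we do this for the Killing field. A second generator then has a real constant derivative $\xi_z$.
This constant is nonzero, since the metric with $F=e^{g\cdot x}$ is flat.
After a shift we get $\xi=z$, and $F$ is a multiple of $|x_2|^\gamma$.
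\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The Euclidean fields whose linear part annihilates a given nonzero vector form an algebra of dimension $N-n+1\le N-1$.

Let $f=1$, and use Table~3 with $R=0$.
If $K_u\ne0$, then $\dim A_K\le N$ and at most two operators are added.
Otherwise a boost gives $K=0$. Then $\dim A_K=N+1$, and more than one operator is added only in Cases~3.5 and~3.6.

Let $\nabla f\ne0$.
In Cases~1.1 and~1.2 there are at most $N+1$ independent stationary symmetries.
Cases~2.2 and~2.3 add one operator.
In Case~2.1 no translation satisfies~\eqref{cl}, so $\dim A^{\max}\le4$.
In Cases~1.3--1.5 we have $\dim A^{\max}\le N+2$, by Theorem~\ref{t2}(c) for Case~1.5 with $n=2$.
So $\dim A^{\max}\ge N+3$ requires Case~1.6 or~1.7 with $\dim\fr h\ge N+1$.

In Case~1.7 we then have $F=0$.
For $n=2$ this follows from Theorem~\ref{t2}(c), and for $n\ge3$ from $\fr h=\fr s$.
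The substitution $\tilde u=fu$ removes the density.

In Case~1.6 with $n=2$, Theorem~\ref{t2}(c) gives $f=1$.
For $n\ge3$ the first two forms in Theorem~\ref{t2}(b) have $\dim\fr h\le N$.
So after~\eqref{ct} the algebra $\fr h$ contains $\fr s$.
All translations are then commutators in $\fr h$, and $f$ is constant.

For~\eqref{sharp} we have $m=(n+2)/2$, and~\eqref{cl} describes the homothetic fields of the round metric.
Hence $\fr h=\fr{so}(n+1)$, and $A^{\max}$ is its extension by the non-abelian ideal $\langle\p_t,t\p_t-\p_u\rangle$.
So $\dim A^{\max}=N+2$, and abelian subalgebras have dimension at most $1+\lfloor(n+1)/2\rfloor\le n$.
An equation with $f=1$ has the $n+1$ commuting symmetries $\p_t,\p_1,\dots,\p_n$.
\end{proof}

\section{Exact solutions}\label{s7}

The following formulas also give a direct check of Table~2.

In the coordinates $y_1+iy_2=2\sqrt z$, equation~2.1 becomes
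\[
u_t=\nabla_y\cdot(D(u)\nabla_yu)+\tfrac12(y_1u_{y_1}-y_2u_{y_2}).
\]
It describes diffusion in a stagnation-point flow, and its additional symmetries are $e^{-t/2}\p_{y_1}$ and $e^{t/2}\p_{y_2}$.
Every solution $U(s,y)$ of $U_s=(D(U)U_y)_y$ yields the solution $u=U(e^t,e^{t/2}y_1)$.

If $U$ solves equation~2.2, then so does $U(t,x+Be_1)+B_tf$.
An invariant solution is $u=-x_1fB_t/B$.

If $U$ solves equation~2.3, then so does
\[
u=\exp(-e^{x_2}/t)\,U(-1/t,\ x_1-\gamma\ln t,\ x_2-2\ln t,\ x_3,\dots,x_n),\qquad t>0.
\]

\section{Conclusion}

Theorems~\ref{t1}, \ref{t2} and~\ref{t4} extend the classification of~\cite{PI} to every space dimension.
Theorem~\ref{t3} gives the sharp form of its criterion for reducibility to $f=1$, and Theorem~\ref{t4} solves the problem posed in~\cite{CSP}.

Two questions are not settled here.
First, we have not described all point transformations between the listed equations, so different parameter values may give equivalent equations.
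Second, we have not classified the equations with both a variable density and a source.
For these, the proof of Lemma~\ref{l3} shows that non-regular symmetries can occur only when $K=D(p+\zeta c)+q$, with $c=0$ allowed.

\end{document}
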